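\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theo}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title[Three conjugates of a periodic mapping class]{The generation of the mapping class groups\\ by three conjugates of a periodic element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the mapping class group of a closed orientable surface of genus $g\geq 80$ is generated by three conjugates of any given element of finite order greater than $2$. The number three is optimal for every such $g$. For large genus, this determines the best constant in a problem of Lanier and Margalit.
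\end{abstract}

\maketitle

\section{Introduction}

Let $\Mod(S_g)$ be the mapping class group of the closed oriented surface of genus $g\geq 3$. Maclachlan \cite{Mac} showed that it is generated by its periodic elements, and much work has gone into finding small generating sets of this kind. Brendle and Farb \cite{BF} found six generating involutions, a number which Korkmaz \cite{K2} reduced to three for $g\geq 8$. Three generators of order $3$ were given by Monden \cite{Mon}, and three of order $k\geq 6$, for $g>(k-1)^2$, by Lanier \cite{L1}. If the order may grow with the genus, two generators are enough \cite{K1,Y}.

In all these results the generators are chosen in convenient conjugacy classes. Lanier and Margalit \cite{LM} proved that the conjugates of \emph{any} nontrivial periodic element generate $\Mod(S_g)$, unless it is a hyperelliptic involution. They asked how many conjugates are needed, and whether this number can be bounded independently of the element (see also \cite[Problem 4.3]{Mar}). Lanier \cite{L2} showed that no uniform bound exists for involutions, while $60$ conjugates suffice for elements of larger order. We do not know of a better bound in the literature.

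Here we find the optimal one. Theorems \ref{free}, \ref{large}, \ref{hyper} and \ref{small}, together with Proposition \ref{sharp}, give the following.

\begin{theo}
Let $g\geq 80$ and let $f\in\Mod(S_g)$ have finite order at least $3$. Then $\Mod(S_g)$ is generated by three conjugates of $f$. Moreover, $\Mod(S_g)$ contains elements of order $3$, and elements of order $4$, for which two conjugates never suffice.
\end{theo}

The method comes from Pellegrini's $(2,3)$-generators of the classical groups of dimension $7$ \cite{P}. There, two matrices of small order are interlocked so that
$$xe_1=e_2,\quad ye_2=e_3,\quad xe_3=e_4,\quad ye_4=e_5,\quad\ldots$$
Acting in turn, they reach the whole space from $e_1$. We do the same with handles in place of basis vectors. Two conjugates of $f$ are placed so that, acting in turn, they enlarge the mapping class group of a small subsurface one handle at a time (Proposition \ref{alternate}). The third conjugate serves to obtain that first subsurface. For this step we use differences of Dehn twists in the manner of Korkmaz \cite{K1,K2}, and we prescribe the action of a conjugate on some curves by a change of coordinates, as in \cite{Mon,L1}.
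\smallskip

From now on $S=S_g$ with $g\geq 80$. Curves are simple and closed, and $T_c$ is the Dehn twist about $c$. Subsurfaces are compact and connected, and $M(N)\leq\Mod(S)$ is the group of classes supported in the subsurface $N$. A \emph{chain} is a sequence of curves in which consecutive terms meet once, transversely, and other pairs are disjoint. We refer to \cite{FM} for the change of coordinates principle and for the following facts. The group $\Mod(S)$ is finitely generated and perfect, it maps onto $\Sp_{2g}(\Z)$, and its periodic elements are represented by periodic homeomorphisms. If $N$ is a regular neighbourhood of a chain $(c_1,c_2,c_3,c_4)$ and $c_0$ is a boundary component of a regular neighbourhood of $c_1\cup c_2\cup c_3$, then by Humphries' theorem
\begin{equation}\label{hum}
M(N)=\langle T_{c_0},T_{c_1},T_{c_2},T_{c_3},T_{c_4}\rangle .
\end{equation}
We call $c_0$ a \emph{Humphries curve} of the chain. It meets $c_4$ once and misses $c_1,c_2,c_3$.

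\section{Flags of subsurfaces}

We begin with the effect of attaching a band (a $1$-handle) to a subsurface. The first lemma is of a standard kind.

\begin{lemma}\label{band}
Let $N'$ be a subsurface of genus at least $2$, obtained by attaching a band to a subsurface $N$. Let $c\subset N'$ be a curve which runs once over the band and meets some curve of $N$ exactly once. Then $M(N')=\langle M(N),T_c\rangle$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the arc which cuts the band crosswise. Consider the graph whose vertices are the isotopy classes of nonseparating arcs of $N'$ with the same endpoints as $\alpha$. Two vertices are adjacent if they have representatives with disjoint interiors, with connected complement, and with the same anticlockwise order at the two endpoints. By \cite[Theorem C and Section 2]{HVW}, this graph is connected in genus at least $2$, and $\Mod(N')$ is transitive on its vertices and on its edges.

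The stabilizer of $\alpha$ consists of the classes supported in $N$. The arc $T_c\alpha$ can be pushed off $\alpha$, and leaves it on the same side as seen from either endpoint. It does not separate $N$, because $c\cap N$ does not. So $T_c\alpha$ is adjacent to $\alpha$, and every neighbour of $\alpha$ is the image of $T_c^{\pm1}\alpha$ under an element of the stabilizer. The group generated by $T_c$ and the stabilizer is therefore transitive on the vertices, and equals $\Mod(N')$.
\end{proof}

\begin{lemma}\label{union}
Let $X,Y$ be subsets of a set of pairwise disjoint bands attached to a subsurface $N$ of positive genus. If $N\cup X$ has genus at least $2$, then
$$M(N\cup X\cup Y)=\langle M(N\cup X),M(N\cup Y)\rangle.$$
\end{lemma}

\begin{proof}
For $\beta\in Y$, some curve in $N\cup\beta$ runs once over $\beta$ and meets a curve of $N$ once. Add these bands one at a time, using Lemma \ref{band}.
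\end{proof}

The complement of a disc in $S$ can be described as a disc $D$ with $g$ \emph{handles}, each being a pair of interlaced bands attached along its own interval of $\partial D$. Given such a system of handles and a set $I$ of them, we write $N(I)$ for the union of $D$ and the handles in $I$. By Lemma \ref{union},
\begin{equation}\label{IJ}
M(N(I\cup J))=\langle M(N(I)),M(N(J))\rangle\qquad\text{if } |I|\geq 2 \text{ and } I\cap J\neq\emptyset .
\end{equation}

A \emph{flag} is a sequence of subsurfaces $N_1\subset\dots\subset N_g$, each in the interior of the next, where $N_n$ has genus $n$ and one boundary circle. Its \emph{layers} are $L_1=N_1$ and the closures $L_n$ of $N_n\setminus N_{n-1}$. Up to isotopy, every ordering of a system of handles gives a flag. Any flag can be carried to any other by an orientation preserving homeomorphism of $S$, constructed layer by layer. In each layer we may prescribe the image of a nonseparating curve, or of an ordered pair of curves meeting once. If the flags agree up to $N_s$, we may take the identity on $N_s$.

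Given a flag and $y\in\Mod(S)$, we say that an index $n\geq 3$ is \emph{free} for $y$ if
$$M(N_n)\leq\langle y,M(N_{n-1})\rangle .$$
The flag is \emph{$s$-good} for $y$ if, of any two consecutive indices greater than $s$, at least one is free.

\begin{proposition}\label{alternate}
Let $s\geq 3$. Let $(N_n)$ be an $s$-good flag for $y$, and let $(N'_n)$ be an $(s-1)$-good flag for $z$, with $N'_{s-1}\subset N_s$. Then, after conjugating $y$ by a homeomorphism which is the identity on $N_s$, and $z$ by one which is the identity on $N'_{s-1}$, we have
$$\langle y,z,M(N_s)\rangle=\Mod(S).$$
\end{proposition}

\begin{proof}
Write $[n]=\{1,\dots,n\}$. Choose a system of handles, numbered by $[g]$, with $N'_{s-1}=N([s-1])$ and $N_s=N([s])$ up to isotopy. We build two lists of distinct handles, starting from $(1,\dots,s)$ for $y$ and $(1,\dots,s-1)$ for $z$. We extend them in turn, beginning with the list of $z$.

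Before each step the union of the lists is some $[n]$, and the list whose turn it is does not contain $n$. If $n=g$ we stop. Otherwise, let $j$ be the length of that list. If $j+1$ is free for the corresponding element, we append the handle $n+1$. If not, then $j+2$ is free, and we append $n$ and $n+1$. In both cases $n+1$ occupies a free position and is preceded only by handles of $[n]$. The other list does not contain $n+1$, so the process can continue.

Complete the two lists to orderings of $[g]$, and conjugate $y$ and $z$ so that their flags become the flags of these orderings. Let $K=\langle y,z,M(N_s)\rangle$, and suppose $M(N([n]))\leq K$ with $s\leq n<g$. By construction $M(N(I\cup\{n+1\}))\leq K$ for some nonempty $I\subseteq[n]$, so $M(N([n+1]))\leq K$ by \eqref{IJ}. Hence $K$ contains $M(N([g]))=\Mod(S)$.
\end{proof}

These conjugations do not affect the freeness of any index. Nor do they affect the relations $yc=c'$ between curves of $N_s$, or $zc=c'$ between curves of $N'_{s-1}$.

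For $H\leq\Mod(S)$, write $a\sim b$ when $T_aT_b^{-1}\in H$. This is an equivalence relation on curves, and $H$ permutes its classes. So an element of $H$ preserves a class as soon as it sends one curve of that class into it.

\begin{lemma}\label{class}
Let $H\leq \Mod(S)$.
\begin{itemize}
\item[{\rm (i)}] Let $\CC$ be a class preserved by $H$ and set $\widehat H=\langle H,T_c : c\in\CC\rangle$. If $\widehat H=\Mod(S)$, then $H=\Mod(S)$.
\item[{\rm (ii)}] Let $(a,b,c,d)$ be a chain, and let some element of $H$ send $\{a,b\}$ to $\{c,d\}$. Suppose that $H$ contains $T_a\zeta$ and $T_b\zeta'$, where $\zeta,\zeta'$ commute with each other and with $T_a,T_b$. Then $a\sim b\sim c\sim d$.
\item[{\rm (iii)}] If $T_uT_v^{-1}$ and $T_e$ lie in $H$, where $e$ meets $u$ once and misses $v$, then $T_u\in H$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $a\in\CC$, so that $\widehat H=\langle H,T_a\rangle$. For $\eta\in H$ we have $T_a\eta T_a^{-1}=T_aT_{\eta a}^{-1}\eta\in H$. Thus the groups $T_a^{-n}HT_a^n$ increase with $n$, and their union is normal in $\widehat H$ with cyclic quotient. As $\Mod(S)$ is perfect and finitely generated, one of these groups is $\Mod(S)$, and so is $H$.

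(ii) Taking commutators, we see that $H$ contains the derived group of $\langle T_a,T_b\rangle$, and hence that of $\langle T_c,T_d\rangle$. In each of these two groups the generators are conjugate. So $a\sim b$, $c\sim d$ and $T_b^{-1}T_a\in H$. Applying $T_cT_d^{-1}$ to $a\sim b$ gives $a\sim T_cb$. Applying $T_b^{-1}T_a$ to $c\sim d$ gives $T_b^{-1}c\sim d$. Finally, $T_cb=T_b^{-1}c$.

(iii) The element $T_eT_uT_v^{-1}$ of $H$ sends $e$ to $u$.
\end{proof}

\section{The invariant subsurfaces of a periodic element}

If three conjugates of a power of $f$ generate $\Mod(S)$, so do three conjugates of $f$. Hence it suffices to consider a homeomorphism $y$ whose order $k$ is an odd prime or $4$, and we may replace $y$ by any generator of $\langle y\rangle$. Our generators will always have the same shape. For a conjugate $z$ of $y$ and a product $\varphi$ of one or two Dehn twists, we set
\begin{equation}\label{gen}
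H=\langle y,\ z,\ \varphi y\varphi^{-1}\rangle=\langle x,y,z\rangle,\qquad x=\varphi y\varphi^{-1}y^{-1}.
\end{equation}

Let $h$ be the genus of $Q=S/\langle y\rangle$. Each oriented loop of $Q$ avoiding the branch points has a monodromy in $\Z/k$, which we call its \emph{value}. The value of a branch point is that of a small positive loop around it. It is a unit if the point comes from a fixed point of $y$; otherwise $k=4$ and it equals $2$. Let $t$ be the number of branch points of the second kind, so that $t=0$ for odd $k$. The value of a disc is that of its boundary, namely the sum of the values of the branch points inside.

In the rest of this section we assume that $y$ has a fixed point or that $k=4$. Then $Q$ contains $h$ disjoint curves, with connected complement, whose values are units. Indeed, if $y$ has a fixed point, we can give the curves arbitrary values by sliding them across its image. If $k=4$ and there is no fixed point, the values modulo $2$ define a nonzero class in $H^1(Q;\Z/2)$, and $\Mod(Q)$ is transitive on such classes.

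Cut $Q$ along these curves, and close each of the $2h$ holes by a disc with one branch point of the appropriate value, called a \emph{tube point}. We obtain a sphere $Q'$ with a cyclic branched covering $S'$ of genus $g-h$. The surface $S$ is recovered by removing very small discs over the tube points and joining the resulting circles in pairs by $h$ invariant tubes. Let $r\geq 2h$ be the number of branch points of $Q'$ whose value is a unit. The Riemann--Hurwitz formula gives
\begin{equation}\label{RH}
2g=2h+(k-1)(r-2)+2t\leq k(r-2)+2+2t .
\end{equation}

A disc of $Q'$ is \emph{admissible} if its value is a unit. For $k=4$ we also admit the discs whose branch points are a single point of value $2$, or exactly two points with the same odd value. Take finitely many disjoint admissible open discs which together contain all tube points. If the preimage $A$ of their complement is connected, we call it an \emph{admissible subsurface}. It is a $y$-invariant subsurface of $S$.

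\begin{lemma}\label{moves}
Starting from an admissible subsurface, one can reach a subsurface of genus $g$ by a sequence of moves, each of which attaches a $\langle y\rangle$-orbit of $k$ disjoint bands and increases the genus.
\end{lemma}

\begin{proof}
Attaching $k$ bands increases the genus by $(k-b)/2$, where $b$ is the increase in the number of boundary circles. One way to attach an orbit of bands is to split one of the discs in two along an arc. We claim that a disc with at least two branch points can be split into admissible discs with $b<k$.

Let $k$ be odd and let $\sigma$ be the value of the disc. If some point has value different from $\sigma$, split off that point. Otherwise split off two points, obtaining the values $2\sigma$ and $-\sigma$. Here $b=1$. Let $k=4$. From a disc of odd value split off a point of value $2$, if there is one. If not, the disc has at least three points, and we split off two with the same value. Here $b=2$. A disc with exactly two points of the same odd value is split by separating them, and $b=0$.

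When every disc has a single branch point, the genus is $g-h$. We then attach an orbit of bands running along each tube in turn. For these moves $b=k-2$.
\end{proof}

\begin{proposition}\label{good}
Let $A$ be an admissible subsurface whose interior contains the first terms $N_1\subset\dots\subset N_s$ of a flag, with $s\geq 2$. Suppose that $M(A)\leq\langle y,M(N_s)\rangle$. Then these terms extend to an $s$-good flag for $y$, in which the indices from $s+1$ to the genus of $A$ are free.
\end{proposition}

\begin{proof}
Extend the sequence inside $A$ up to $N_n$, where $n$ is the genus of $A$. The new indices are free. Let $A\subset A_1\subset A_2$ be the next two moves of Lemma \ref{moves}. We will find $N_{n+1}\subset A_2$ with $M(A_2)\leq\langle y,M(N_{n+1})\rangle$. Since $A_2$ has genus at least $n+2$, we can then extend inside $A_2$ by at least one free index, and repeat the argument with the following two moves.

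Let $E$ and $F$ be the closures of $A\setminus N_n$ and $A_1\setminus N_n$. Both are connected, $E$ is planar, and $F$ has positive genus. For each band $\beta$ of the first move, choose a curve in $E\cup\beta$ running once over $\beta$. These curves and $H_1(E)$ span $H_1(F)$. The intersection form vanishes on $H_1(E)$ but not on $H_1(F)$, so one of the curves, say $u\subset E\cup\beta$, does not separate $F$.

Join $\partial N_n$ to $u$ by an arc $\tau$ in $E$. Cutting $F$ along $u$ and $\tau$ leaves it connected. Take a band $\beta'$ of the second move. In the cut surface, join the two feet of $\beta'$ to the two copies of a point of $u$ by disjoint arcs. This is possible because the first arc joins different boundary circles and so does not separate. We obtain a curve $v\subset F\cup\beta'$ which runs once over $\beta'$, meets $u$ once and misses $\tau$. Let $N_{n+1}$ be a regular neighbourhood of $N_n\cup\tau\cup u\cup v$.

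The band sum of $u$, along $\tau$, with a nonseparating curve of $N_n$ is a curve $c$ of $N_{n+1}$. It lies in $A\cup\beta$, runs once over $\beta$, and meets a curve of $A$ once. Lemma \ref{band}, applied to the translates of $c$ and then to those of $v$, gives $M(A_2)\leq\langle y,M(N_{n+1})\rangle$.

If only one move remains, take for $v$ any curve of $F$ which meets $u$ once and misses $\tau$. Then all indices after $n+1$ are free.
\end{proof}

\section{The elements without fixed points}

\begin{theorem}\label{free}
Suppose that $y$ has no fixed points and that $t\leq 10$. Then three conjugates of $y$ generate $\Mod(S)$.
\end{theorem}

\begin{proof}
The monodromy is still onto $\Z/k$ on the complement of a disc of $Q$ containing all branch points. As $\Sp_{2h}(\Z)$ is transitive on the epimorphisms $\Z^{2h}\to\Z/k$, this complement contains an annulus of value $1$ and $m=h-1$ one-holed tori with trivial monodromy, all disjoint. Join the tori by bands to one side of the annulus. The preimage is an annulus with handles $(i,j)$, for $0\leq i<k$ and $1\leq j\leq m$, and $y$ rotates it, adding $1$ to $i$. Cut this annulus between the sectors $k-1$ and $0$. Since $g=km+t+1$, we obtain a system of handles of $S$ by adding $t+1$ extra handles.

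Order the handles starting with $(0,1),(1,1)$. For $i\geq1$, the map $y$ sends $N(\{(0,1),(i-1,j)\})$ to $N(\{(1,1),(i,j)\})$, up to isotopy. So by \eqref{IJ} the position of any further handle $(i,j)$ is free, provided that $(i-1,j)$ precedes it.

For $k\geq 7$, take $(0,1),\dots,(5,1)$ as the first six handles. For $k\leq5$, take
$$(0,1),\ (1,1),\ (2,1),\ (0,2),\ (1,2),\ (2,2).$$
List the remaining $(i,j)$ by increasing $j$ and then increasing $i$, and put one extra handle at the end. If $t>0$, then $k=4$ and $m\geq t+2$, and we insert one extra handle just before each of $(2,3),\dots,(2,t+2)$. The resulting flag $(N_n)$ is $5$-good and $6$-good, and the indices $3,5,6$ are free. Moreover, for $n\leq 6$ there are curves $a_n,b_n\subset L_n$ meeting once, such that
$$y(a_n,b_n)=(a_{n+1},b_{n+1})\qquad (n=1,2,4,5).$$

Choose $c\subset N_2$ such that $(a_1,b_1,c,b_2)$ is a chain with Humphries curve $a_2$. Choose a new system of handles $U,V,3,4,\dots,g$, with $N_n=N(\{U,V,3,\dots,n\})$ for $n\geq2$, in which $b_1,c$ lie on the handle $U$ and $a_n,b_n$ lie on the handle $n$ for $3\leq n\leq 6$. By change of coordinates, $y$ has a conjugate $z$ whose flag $(N'_n)$ begins with the handles $U,3,4,5,6$, and for which
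$$z(b_1,c)=(b_3,a_3),\qquad z(b_3,a_3)=(b_4,a_4),\qquad z(a_5,b_5)=(b_6,a_6).$$
Apply Proposition \ref{alternate} with $s=6$, and take $\varphi=T_{b_1}$ in \eqref{gen}.

We have $x=T_{b_1}T_{b_2}^{-1}$, so $b_1\sim b_2$ and, applying $y$, $b_2\sim b_3$. The class $\CC$ of $b_1$ is therefore preserved by $x$, $y$ and $z$. It contains, successively,
$$b_4,\ b_5,\ a_6,\ a_5,\ a_4,\ a_3,\ a_2,\ a_1,\ c.$$
By \eqref{hum}, $\widehat H$ contains $M(N_2)$. By freeness it contains $M(N_3)$ and then $M(N'_3)$. By \eqref{IJ} it contains $M(N_4)$, and by freeness again $M(N_6)$. So $\widehat H=\Mod(S)$, and Lemma \ref{class}(i) applies.
\end{proof}

\section{The elements of prime order at least $7$}

In this section $k\geq 7$ and $y$ has a fixed point.

\begin{lemma}\label{shift}
For a suitable generator $y$ of $\langle y\rangle$, there is a chain $(c_1,c_2,c_3,c_4)$ with $yc_i=c_{i+1}$ for $i\leq 3$. Moreover, a regular neighbourhood of it is the term $N_2$ of a $2$-good flag for $y$ in which $3$ is free.
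\end{lemma}

\begin{proof}
Suppose first that $h=0$, so that $r\geq 3$. We claim that some generator rotates through an angle in $(0,\pi/2)$ at two fixed points. At each fixed point, exactly $\lfloor k/4\rfloor$ generators do so. This proves the claim if $r\lfloor k/4\rfloor>k-1$, in particular if $r\geq 7$, or if $r\geq5$ and $k\geq13$. In the other cases $2g=(k-1)(r-2)\geq160$ forces $k>4^3$. By the pigeonhole principle, some nontrivial power of $y$ then rotates through an angle in $(-\pi/2,\pi/2)$ at each of three given fixed points. Two of these angles have the same sign, and the claim follows.

Let $y$ be such a generator. Join the two fixed points by a lift $\ell$ of a simple arc of $Q$ avoiding the other branch points, and put $c_i=y^{i-1}\ell\cup y^i\ell$. Any five consecutive arcs $y^i\ell$ appear in the same anticlockwise order at both ends. So, after a small isotopy, any four consecutive curves $c_i$ form a chain. A regular neighbourhood $A$ of all $k$ arcs is admissible, because the two angles are not opposite. It is obtained from a regular neighbourhood $N_2$ of $c_1\cup\dots\cup c_4$ by adding bands one at a time, which are traversed by $c_5,\dots,c_{k-1}$.

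If $h>0$, arrange that a tube point has the same value as a fixed point, and let $y$ rotate through $2\pi/k$ at both. Repeat the construction in $S'$, letting $c_i$ avoid the disc removed at the tube point by crossing the sector between $y^{i-1}\ell$ and $y^i\ell$. Now $A$ has one more band, which is traversed by $c_k$.

In both cases $A$ has genus $(k-1)/2\geq3$, and $M(A)\leq\langle y,M(N_2)\rangle$ by Lemma \ref{band}. Proposition \ref{good} gives the flag.
\end{proof}

\begin{theorem}\label{large}
Suppose that $k\geq 7$ and that $y$ has a fixed point. Then three conjugates of $y$ generate $\Mod(S)$.
\end{theorem}

\begin{proof}
Let $c_0$ be a Humphries curve of the chain of Lemma \ref{shift}. Some homeomorphism $\theta$ preserving $N_2$ sends $(c_1,c_2,c_3,c_4)$ to the chain $(c_2,c_3,c_4,c_0)$. Let $z=\theta y\theta^{-1}$, with the flag $(\theta N_n)$. Then $zc_2=c_3$ and $zc_4=c_0$. Apply Proposition \ref{alternate} with $s=3$, and take $\varphi=T_{c_1}$ in \eqref{gen}.

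From $x=T_{c_1}T_{c_2}^{-1}$ we get $c_1\sim c_2\sim c_3\sim c_4$. The class of these curves is preserved by $y$, by $z$, and by $x$, which fixes $c_4$. It also contains $c_0$. So $\widehat H$ contains $M(N_2)$ by \eqref{hum}, and $M(N_3)$ by freeness. We conclude by Lemma \ref{class}(i).
\end{proof}

\section{The elements of order $3$, $4$ and $5$}

We first treat the elements of order $4$ with many branch points of value $2$.

\begin{lemma}\label{reflect}
Let $k=4$ and $2\leq n\leq t$. There is a chain $(e_{1-n},\dots,e_n)$, with $ye_i=e_{1-i}$ for all $i\neq1$, whose regular neighbourhood is the term $N_n$ of an $n$-good flag for $y$.
\end{lemma}

\begin{proof}
Take a simple arc in $Q'$ which starts at a branch point $P$ of odd value and visits $n$ points of value $2$, and no others, ending at the last one. Its preimage in $S'/\langle y^2\rangle$ is an arc through $2n+1$ branch points of $y^2$, and $y$ reverses it. So its preimage in $S'$ is a chain of $2n$ curves with $ye_i=e_{1-i}$. If $P$ is not a tube point, an invariant neighbourhood $A$ of the chain is admissible.

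If $P$ is a tube point, remove from this neighbourhood the disc over $P$ to obtain $A$. Push $e_0$ to one side of the disc, and put $e_1=ye_0$. Then $A$ is obtained from $N_n$ by adding one band. The curve $y^2e_0$, which passes on the other side of the disc, runs once over this band and meets $e_{-1}$ once. In both cases $M(A)\leq\langle y,M(N_n)\rangle$, and Proposition \ref{good} applies.
\end{proof}

\begin{theorem}\label{hyper}
Suppose that $k=4$ and $t\geq 11$. Then three conjugates of $y$ generate $\Mod(S)$.
\end{theorem}

\begin{proof}
Use Lemma \ref{reflect} with $n=11$ and with $n=10$. After renumbering and a change of coordinates, we have a chain $(e_{-9},\dots,e_{12})$ and a conjugate $z$ of $y$ with
$$ye_i=e_{3-i}\quad(i\neq2),\qquad ze_i=e_{1-i}\quad (i\leq 10,\ i\neq1).$$
Here $N_{11}$ is a neighbourhood of the whole chain, and $N'_{10}$ is one of $e_{-9}\cup\dots\cup e_{10}$. Apply Proposition \ref{alternate} with $s=11$.

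Say that a curve has \emph{centre} $i$ if it is a boundary component of a regular neighbourhood of $e_{i-1}\cup e_i\cup e_{i+1}$. Among the $e_j$, such a curve meets only $e_{i\pm2}$, once each. Curves whose centres differ by at least $4$ are disjoint.

Let $w$ have centre $7$, and take $\varphi=T_{e_0}T_w$ in \eqref{gen}. With $\omega=zyz$ we find
$$x=T_{e_0}\,T_wT_{e_3}^{-1}T_{yw}^{-1},\qquad
\omega x\omega^{-1}=T_{e_{-1}}\,T_{\omega w}T_{e_{-4}}^{-1}T_{\omega yw}^{-1}.$$
The curves $w,yw,\omega w,\omega yw$ have centres $7,-4,-8,3$. So, of the eight curves in these two formulas, only $e_{-1}$ and $e_0$ intersect. Since $z$ sends $\{e_{-1},e_0\}$ to $\{e_1,e_2\}$, Lemma \ref{class}(ii) gives $e_{-1}\sim e_0\sim e_1\sim e_2$. The class of these curves is preserved by $x,y,z$, and so contains every $e_i$.

It follows that $T_wT_{yw}^{-1}\in\widehat H$. Lemma \ref{class}(iii), applied to $\widehat H$ with $e=e_5$, gives $T_w\in\widehat H$. Now use \eqref{hum} for the chain $(e_6,e_7,e_8,e_9)$, and add the other $e_i$ by Lemma \ref{band}. This gives $M(N_{11})\leq\widehat H$, and we conclude by Lemma \ref{class}(i).
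\end{proof}

In the remaining case $k\leq5$, $t\leq10$ and $y$ has a fixed point. Here we need two different flags.

\begin{lemma}\label{flags}
Under these assumptions, a suitable generator $y$ of $\langle y\rangle$ has the following properties.
\begin{itemize}
\item[{\rm (i)}] It has an $8$-good flag $(N_n)$ in which $4,6,8$ are free. The terms $N_1$ and $N_2$ are regular neighbourhoods of chains $(c_1,c_2)$ and $(c_1,c_2,c_3,c_4)$. For $3\leq n\leq7$ there are nonseparating curves $m_n\subset L_n$ such that
$$yc_1=c_3,\quad yc_2=c_4,\quad ym_3=m_4,\quad ym_5=m_6,\quad y(N_3)\cap m_7=\emptyset.$$
\item[{\rm (ii)}] It has a $7$-good flag $(N'_n)$ in which $3,5,7$ are free. There are curves $a,b\subset L'_1$ meeting once, curves $d,m'_2\subset L'_2$ meeting once, and nonseparating curves $m'_n\subset L'_n$ for $3\leq n\leq 7$, such that
$$ya=b,\quad ym'_2=m'_3,\quad ym'_5=m'_4,\quad ym'_6=m'_7.$$
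Moreover, $yd$ lies in $N'_3$ and misses $a$, $b$ and $d$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A_0$ be an invariant disc around a fixed point, and let $\sigma$ be the value of the complementary disc $\Delta_0$ of $Q'$. We choose the generator $y$ so that $\sigma=1$. By \eqref{RH}, $\Delta_0$ contains at least $8(k-1)$ points whose value is a unit. The subset sums of any $k-1$ units cover $\Z/k$, since each new unit enlarges a proper set of sums. So we can cut off from $\Delta_0$, one after another, eight discs with any prescribed nonzero values, each containing at most $k-1$ such points and no other branch points. These discs are admissible.

We first describe a \emph{double splitting} of a disc $\Delta$ of value $\varepsilon=\pm1$, belonging to an admissible subsurface $A$. Add to $A$ a collar of the circle over $\partial\Delta$. Identify the new boundary circle with $\R/k\Z$, so that $y^\varepsilon$ is the translation by $1$. If an arc of $\Delta$ cuts off a disc of value $j\varepsilon$ along a boundary interval $[\alpha-0.1,\alpha]$, then its lifts join
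\begin{equation}\label{lift}
\alpha+i\quad\text{to}\quad\alpha+i+j-0.1\qquad(i\in\Z/k).
\end{equation}
Cut off two discs of value $\varepsilon$, with $\alpha=0$ and $\alpha=0.5$. The remaining disc has value $-\varepsilon$, and we get an admissible subsurface $A'$ with $2k$ new bands. Close up their cores inside the collar, along the intervals
$$[0,\,0.9],\quad[0.5,\,1.4],\quad[1,\,1.9],\quad[1.5,\,2.4],\quad\dots$$
This gives curves $e_j$, for $j\in\Z/2k$, such that $e_j$ meets $e_{j\pm1}$ once and misses the others. Numbering them in the appropriate direction, we have $ye_j=e_{j+2}$ or $y^{-1}e_j=e_{j+2}$, as we prefer.

Suppose that $A$ contains $N_n$. Join $\partial N_n$ to $e_1$ by an arc $\tau$, in $A$ and the collar, which misses $e_2,e_3,e_4$. This is possible because their intervals do not cover that of $e_1$. Let $N_{n+1}$ be a regular neighbourhood of $N_n\cup\tau\cup e_1\cup e_2$, and let $N_{n+2}$ be one of $N_{n+1}\cup e_3\cup e_4$. Then $e_1,e_2\subset L_{n+1}$ and $e_4\subset L_{n+2}$. A regular neighbourhood $B$ of $A\cup\tau\cup e_1\cup e_2$ is isotopic to the union of $A$, the collar and the bands of $e_1,e_2$. So Lemma \ref{union} gives
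\begin{equation}\label{B}
M(A')\leq\langle y,M(B)\rangle .
\end{equation}
If $n\geq2$ and $M(A)\leq\langle y,M(N_n)\rangle$, we deduce that
\begin{equation}\label{step}
M(A')\leq\langle y,M(N_{n+1})\rangle ,
\end{equation}
so that $n+2$ is free. Indeed, Lemma \ref{band} adds the first band of $B$ by means of the band sum of $e_1$, along $\tau$, with a nonseparating curve of $N_n$. It adds the second by means of $e_2$.

\medskip
(i) Perform a double splitting of $\Delta_0$, obtaining $A_1$, and let $c_i=e_i$ with $ye_j=e_{j+2}$. Then $N_2$ is isotopic to the disc $A_0$ with four bands. Adding the other bands by means of $e_5,\dots,e_{2k}$, we get $M(A_1)\leq\langle y,M(N_2)\rangle$. Perform three more double splittings of the remaining disc, with $n=2,4,6$ and $ye_j=e_{j+2}$. Each time put $m_{n+1}=e_2$ and $m_{n+2}=e_4$. The curve $m_7$ lies outside an invariant subsurface containing $N_3$. The claim now follows from \eqref{step} and Proposition \ref{good}.

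\medskip
(ii) Start again from $A_0$, and cut off from $\Delta_0$ a single disc of value $2$. The remaining disc has value $-1$. By \eqref{lift}, the new subsurface $A_1$ is $A_0$ with bands from $i$ to $i+1.9$. Closing their cores in $A_0$ gives curves $y^ia$, each meeting the next one once. Let $b=ya$, and let $N'_1$ be $A_0$ with the bands of $a$ and $b$.

Perform three double splittings of the remaining disc, with $n=1,3,5$. Choose $ye_j=e_{j+2}$ for $n=1,5$, and $y^{-1}e_j=e_{j+2}$ for $n=3$. Each time put $m'_{n+1}=e_2$ and $m'_{n+2}=e_4$. For $n=1$ put also $d=e_1$, so that $yd=e_3$.

It remains to check \eqref{step} for $n=1$. The circle over the remaining disc contains arcs of $\partial A_0$, so we may take $\tau$ entirely in the collar. Then $B$ is obtained from $N'_2$ by adding the bands of $y^2a,\dots,y^{k-1}a$ in turn. Lemma \ref{band} gives $M(B)\leq\langle y,M(N'_2)\rangle$, and \eqref{step} follows from \eqref{B}. We conclude by Proposition \ref{good}.
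\end{proof}

\begin{theorem}\label{small}
Suppose that $k\leq5$, $t\leq10$ and $y$ has a fixed point. Then three conjugates of $y$ generate $\Mod(S)$.
\end{theorem}

\begin{proof}
Keep the notation of Lemma \ref{flags}, and let $c_0\subset L_2$ be a Humphries curve of $(c_1,c_2,c_3,c_4)$. Take a homeomorphism $\theta$ carrying $(N'_n)$ to $(N_n)$, with
$$\theta(a,b)=(c_2,c_1),\qquad\theta(d,m'_2)=(c_4,c_0),\qquad\theta m'_n=m_n\quad(3\leq n\leq7).$$
Then $z=\theta y\theta^{-1}$ satisfies
$$zc_2=c_1,\quad zc_0=m_3,\quad zm_5=m_4,\quad zm_6=m_7,$$
and $zc_4$ lies in $N_3$ and misses $c_1,c_2,c_4$. Apply Proposition \ref{alternate} with $s=8$. The condition $y(N_3)\cap m_7=\emptyset$ is preserved, since the homeomorphism conjugating $y$ fixes $N_3$ and $m_7$.

Taking $\varphi=T_{c_2}T_{m_5}$ in \eqref{gen}, we find
$$x=T_{c_2}\,T_{m_5}T_{c_4}^{-1}T_{m_6}^{-1},\qquad
zxz^{-1}=T_{c_1}\,T_{m_4}T_{zc_4}^{-1}T_{m_7}^{-1}.$$
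Of these eight curves, only $c_1$ and $c_2$ intersect. Since $y(c_1,c_2)=(c_3,c_4)$, Lemma \ref{class}(ii) gives $c_1\sim c_2\sim c_3\sim c_4$. The class $\CC$ of these curves is preserved by $x,y,z$. In particular it contains $zc_4$ and $e=yzc_4$, and so $T_{m_4}T_{m_7}^{-1}\in\widehat H$.

The curve $e$ meets $m_4=yzc_0$ once. It misses $m_7$, because it lies in $y(N_3)$. By Lemma \ref{class}(iii), $\widehat H$ contains $T_{m_4}$, hence $T_{c_0}$, and hence $M(N_2)$ by \eqref{hum}. The indices $3,\dots,8$ are free alternately for $z$ and for $y$, so $M(N_8)\leq\widehat H$. Thus $\widehat H=\Mod(S)$, and Lemma \ref{class}(i) completes the proof.
\end{proof}

Theorems \ref{free}, \ref{large}, \ref{hyper} and \ref{small} cover all elements of odd prime order or of order $4$. We finish by showing that the number three cannot be lowered.

\begin{proposition}\label{sharp}
Suppose that $f$ has order $3$ and $S/\langle f\rangle$ is a sphere, or that $f$ has order $4$ and $f^2$ is a hyperelliptic involution. Then no two conjugates of $f$ generate $\Mod(S)$. Elements of both kinds exist for every $g$.
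\end{proposition}

\begin{proof}
On $V=H_1(S;\mathbb C)$, every conjugate of $f$ is annihilated by $X^2+X+1$ in the first case and by $X^2+1$ in the second. Given two conjugates $f_1,f_2$, let $v$ be an eigenvector of $f_1-f_2$. The subspace $\langle v,f_1v\rangle=\langle v,f_2v\rangle$ is invariant under both, whereas $\Sp_{2g}(\Z)$ is irreducible on $V$.

For the existence, take the cyclic triple covering of the sphere with $g+2$ branch points whose values $\pm1$ add up to $0$ in $\Z/3$, and the automorphism $(X,Y)\mapsto(-X,iY)$ of the curve $Y^2=X(X^{2g}-1)$.
\end{proof}

\begin{remark}
{\rm For $g\geq80$, the least number of conjugates needed for an element of finite order at least $3$ is therefore $2$ or $3$. Both values occur, by Proposition \ref{sharp} and by Korkmaz's two conjugate generators of order $4g+2$ \cite{K1}. We do not decide between the two values for every element, and we do not treat $g<80$. The bound on the genus serves only to make room for the first terms of the flags, and we have not tried to optimize it.}
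\end{remark}

\begin{thebibliography}{99}

\bibitem{BF} T. E. Brendle and B. Farb, Every mapping class group is generated by 6 involutions, \emph{J. Algebra} \textbf{278} (2004), 187--198.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{HVW} O. Harr, M. Vistrup and N. Wahl, Disordered arcs and Harer stability, arXiv:2211.03858.

\bibitem{K1} M. Korkmaz, Generating the surface mapping class group by two elements, \emph{Trans. Amer. Math. Soc.} \textbf{357} (2005), 3299--3310.

\bibitem{K2} M. Korkmaz, Mapping class group is generated by three involutions, arXiv:1904.08156.

\bibitem{L1} J. Lanier, Generating mapping class groups with elements of fixed finite order, \emph{J. Algebra} \textbf{511} (2018), 455--470.

\bibitem{L2} J. Lanier, \emph{Small torsion generating sets for mapping class groups}, Ph.D. thesis, Georgia Institute of Technology, 2020.

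\bibitem{LM} J. Lanier and D. Margalit, Normal generators for mapping class groups are abundant, \emph{Comment. Math. Helv.} \textbf{97} (2022), 1--59.

\bibitem{Mac} C. Maclachlan, Modulus space is simply-connected, \emph{Proc. Amer. Math. Soc.} \textbf{29} (1971), 85--86.

\bibitem{Mar} D. Margalit, Problems, questions, and conjectures about mapping class groups, arXiv:1806.08773.

\bibitem{Mon} N. Monden, Generating the mapping class group by torsion elements of small order, arXiv:0911.5080.

\bibitem{P} M. A. Pellegrini, The $(2,3)$-generation of the classical simple groups of dimensions $6$ and $7$, \emph{Bull. Aust. Math. Soc.} \textbf{93} (2016), 61--72.

\bibitem{Y} O. Y{\i}ld{\i}z, Generating mapping class group by two torsion elements, arXiv:2003.05789.

\end{thebibliography}

\end{document}
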